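# The edge of the Shilov boundary and the automorphisms of the domains $\mathbb L_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Zwonek proved that $\operatorname{Aut}(\mathbb L_n)\cong\operatorname{Aut}(L_{n-1})$, where $\mathbb L_n$ is the quotient of the Lie ball $L_n$ by a reflection. We give a short elementary proof for all $n\ge2$. The Shilov boundary of $\mathbb L_n$ is a manifold with boundary, and its edge is the Shilov boundary of the branch locus. This forces every automorphism to preserve the branch locus and to be determined by its values there. Two independent supplements reprove their classification of 2-proper images and their theorem on proper self-maps.

## 1. Introduction

Write $z\cdot z=\sum z_j^2$, and let $\|\cdot\|$ be the Euclidean norm. The Lie ball is
$$L_k=\{z\in\mathbb C^k:\ \|z\|<1,\quad 2\|z\|^2<1+|z\cdot z|^2\}.$$
Let $n=m+1\ge2$. On $\mathbb C\times\mathbb C^m$ put
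$$\sigma(w_1,z)=(-w_1,z),\qquad \Lambda(w_1,z)=(w_1^2,z).$$
We write $\Omega=\mathbb L_n=\Lambda(L_n)$, with coordinates $(t,z)$. Its branch locus is
$$\Sigma=\Omega\cap\{t=0\}=\{0\}\times L_m.$$
The domains $\mathbb L_2$ and $\mathbb L_3$ are biholomorphic to the symmetrized bidisc and the tetrablock.

The main theorem of [GZ] (Theorem 5.6 there) is the following.

**Theorem 1.** *Let $n\ge2$. Every automorphism of $\mathbb L_n$ preserves $\Sigma$, and restriction to $\Sigma$ is an isomorphism*
$$\operatorname{Aut}(\mathbb L_n)\longrightarrow\operatorname{Aut}(L_{n-1}).$$
*Every automorphism of $\mathbb L_n$ is induced by an automorphism of $L_n$ commuting with $\sigma$. In particular, $\mathbb L_n$ is inhomogeneous.*

### Previous proofs

For $n=2$, Jarnicki and Pflug [JP] used É. Cartan's classification of homogeneous domains, and Agler and Young [AY2] used operator theory. For $n=3$, Young [Y] used Cartan's classification and Kaup's theorem [Ka] that the orbit of the origin is a closed complex submanifold. Kosiński [Ko] gave another proof for $n=3$, using boundary extension and a local-to-global rigidity theorem of Tumanov–Khenkin type [TK]. That kind of rigidity fails for $L_2$.

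The only written proof I know for general $n$ is that of [GZ], which is also the one quoted in [E]. It treats $n\ge3$, in four parts:

1. Compute the Bergman kernel and find a zero, which gives inhomogeneity.
2. Extend automorphisms of $\Sigma$ by matrix formulas.
3. Apply Kaup's theorem to show that $\Sigma$ is invariant.
4. Prove injectivity of restriction by commutators, weighted rescaling and a plurisubharmonic maximum principle.

### What is new

The proof in Section 2 replaces parts 1, 3 and 4 by two observations about the Shilov boundary $S$ of $\Omega$.

* An automorphism preserves the edge of $S$, so it preserves $\Sigma$.
* $S$ lies on one side of its edge. Hence an automorphism fixing $\Sigma$ pointwise has positive normal derivative, and so is the identity.

No kernel formula, orbit theorem, classification or local-to-global rigidity theorem is used. Inhomogeneity becomes a consequence instead of an input, and $n=2$ needs no separate treatment.

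The preliminary Steps 1 and 2 are known results [Be, Ko], and I include short direct proofs of both. The shape of $S$ for $n=2,3$ appears in [AY1, AWY]. Young [Y] also used $S$ at the end of his uniqueness argument.

Sections 3 and 4 are not needed for Theorem 1. The results of [GZ] on convex exhaustion and on zeros of the Bergman kernel are neither used nor reproved.

## 2. Proof of Theorem 1

We use three classical facts. See [H, L] for the first two and [R, Chapter 2] for the third.

**(A)** $L_k$ is the open unit ball of a norm. A function continuous on $\overline{L_k}$ and holomorphic inside attains its maximum modulus on the Lie sphere
$$S_k=\{\lambda x:\ |\lambda|=1,\ x\in\mathbb R^k,\ \|x\|=1\}.$$

**(B)** For each $a\in L_k$ there is a unique automorphism $s_a$ with $s_a(a)=a$ and $s_a'(a)=-I$. These symmetries and the maps $z\mapsto\lambda Uz$, with $|\lambda|=1$ and $U\in O(k,\mathbb R)$, generate $\operatorname{Aut}(L_k)$.

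**(C)** (H. Cartan.) A holomorphic self-map of a bounded domain that fixes a point, with derivative $I$ there, is the identity.

Holomorphic or continuous $\sigma$-invariant functions descend through $\Lambda$ to functions of the same kind. Put $\delta_\lambda(t,z)=(\lambda^2t,\lambda z)$. By (A), $\delta_\lambda\Omega=\Omega$ for $|\lambda|=1$, and $\overline\Omega\subset\delta_R\Omega$ for $R>1$. We write $J_F=\det F'$.

### Step 1. Automorphisms extend holomorphically past $\overline\Omega$

The maps $\delta_\lambda$, $|\lambda|=1$, act unitarily on the space $A^2$ of square-integrable holomorphic functions on $\Omega$. Fourier expansion in $\lambda$ writes each $f\in A^2$ as an orthogonal sum $\sum_{k\ge0}f_k$. Here $f_k$ consists of the terms $t^jz^\alpha$ with $2j+|\alpha|=k$ in the Taylor series of $f$ at $0$.

Let $F\in\operatorname{Aut}(\Omega)$ and $G=F^{-1}$. For a polynomial $h$, put $f=J_F\cdot(h\circ F)\in A^2$. A change of variables gives
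$$\langle g,f\rangle=\langle J_G\cdot(g\circ G),\,h\rangle\qquad(g\in A^2).$$
By orthogonality, the right side is a fixed linear combination of finitely many Taylor coefficients of $J_G\cdot(g\circ G)$ at $0$. Cauchy's estimates therefore give a compact set $K\subset\Omega$ with $|\langle g,f\rangle|\le C\sup_K|g|$ for all $g\in A^2$.

Choose $r<1$ so close to $1$ that $K'=\delta_{1/r}K\subset\Omega$. Taking $g=f_k$, we get
$$\|f_k\|_2^2\le C\sup_K|f_k|=Cr^k\sup_{K'}|f_k|\le C'r^k\|f_k\|_2 .$$
So $\sum R^kf_k=\sum f_k\circ\delta_R$ converges in $A^2$ for $1<R<1/r$. Thus $f$ extends holomorphically to $\delta_R\Omega\supset\overline\Omega$.

With $h=1$, this shows that $J_F$ extends. So does $J_G$, which is therefore bounded on $\Omega$. Since $J_F\cdot(J_G\circ F)=1$, the function $J_F$ has no zero on $\overline\Omega$. Taking the coordinate functions for $h$ and dividing by $J_F$, we see that $F$ extends.

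The same holds for $G$, so $F$ is a homeomorphism of $\overline\Omega$.

### Step 2. Automorphisms preserve $S=\Lambda(S_n)$

Call $a\in\overline\Omega$ a *peak point* if some function, continuous on $\overline\Omega$ and holomorphic inside, attains its maximum modulus only at $a$. By Step 1, automorphisms permute the peak points. By (A), all peak points lie in $S$.

Conversely, let $\zeta\in S_n$. For $w\in\overline{L_n}\setminus\{\zeta\}$ we have $\operatorname{Re}\langle w,\zeta\rangle<1$, because $\|w\|\le1=\|\zeta\|$. Using principal square roots, consider the $\sigma$-invariant function
$$\exp\Bigl(-\sqrt{1-\langle w,\zeta\rangle}\,\sqrt{1-\langle\sigma w,\zeta\rangle}\Bigr).$$
It equals $1$ at $\zeta$ and $\sigma\zeta$. Elsewhere both roots have argument in $(-\pi/4,\pi/4)$, so its modulus is less than $1$. It therefore descends to a function peaking at $\Lambda(\zeta)$.

Hence $S$ is exactly the set of peak points, and $F(S)=S$.

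### Step 3. Automorphisms preserve $\Sigma$

We have
$$S=\bigl\{\bigl(\lambda^2(1-\|x\|^2),\ \lambda x\bigr):\ |\lambda|=1,\ x\in\mathbb R^m,\ \|x\|\le1\bigr\}.$$
Put $p(t,z)=t+z\cdot z$. On $S$,
$$p=\lambda^2,\qquad t/p=1-\|x\|^2\ge0.\tag{1}$$
So a point of $S$ determines $(\lambda,x)$ up to a common sign. Thus $S$ is the quotient of (circle) $\times$ (closed $m$-ball) by a free involution. It is a manifold with boundary, and its boundary, which we call the *edge*, is $\{0\}\times S_m$. For $n=2$, $S$ is a Möbius band.

A homeomorphism of a manifold preserves its boundary. So the first component $F_1$ of $F$ vanishes on $\{0\}\times S_m$. By (A), it vanishes on $\{0\}\times L_m$. Hence $F(\Sigma)\subset\Sigma$, and the same argument for $F^{-1}$ gives equality.

### Step 4. Restriction to $\Sigma$ is injective

Suppose that $F$ is the identity on $\Sigma$, and hence on $\overline\Sigma$. Put
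$$u(z)=\frac{\partial F_1}{\partial t}(0,z).$$
Let $b=(0,z)$ be a point of the edge. By the identity theorem, $F_1$ vanishes on $\{t=0\}$ near $b$. So $F_1/t$ is holomorphic near $b$, with value $u(z)$ there.

Let $a\to b$ through points of $S$ off the edge. Since $F(a)\in S$ and $F(b)=b$, formula (1) gives
$$0\le\frac{(t/p)(F(a))}{(t/p)(a)}=\frac{F_1(a)}{t(a)}\cdot\frac{p(a)}{p(F(a))}\longrightarrow u(z).$$
Thus $u\ge0$ on $S_m$. Averaging over the circle $\{(\lambda,0,\dots,0):|\lambda|=1\}\subset S_m$ gives $c:=u(0)\ge0$.

Since $F$ fixes $\Sigma$ pointwise,
$$F'(0)=\begin{pmatrix}c&0\\ v&I_m\end{pmatrix}$$
for some vector $v$. The matrices $F'(0)^k=(F^k)'(0)$, $k\in\mathbb Z$, are bounded by Cauchy's estimates. This forces $c=1$. The lower left block of $F'(0)^k$ is then $kv$, so $v=0$. By (C), $F$ is the identity.

### Step 5. Restriction to $\Sigma$ is surjective

An automorphism of $L_n$ commuting with $\sigma$ descends to an automorphism of $\Omega$. It suffices to extend the generators in (B) to such automorphisms.

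The map $\lambda U$ extends to $\lambda\operatorname{diag}(1,U)$. For $a\in L_m$, the symmetry $s=s_{(0,a)}$ of $L_n$ satisfies $\sigma s\sigma=s$, by uniqueness. So $s$ preserves the fixed set $\{0\}\times L_m$ of $\sigma$. By uniqueness again, it restricts there to $s_a$.

Restriction is therefore an isomorphism. By Step 4, every automorphism of $\Omega$ arises from this construction. ∎

## 3. Supplement: the classification of 2-proper images

In [GZ, Section 3], the next result is deduced from the case-by-case determination of reflections by Gottschling [G] and Meschiari [M]. The proof below uses neither these results nor Cartan's list of domains.

**Theorem 2.** *Let $\pi$ be a proper holomorphic map of multiplicity $2$ from a bounded symmetric domain $D\subset\mathbb C^N$ onto a domain in $\mathbb C^N$. Up to biholomorphisms of source and target,*
$$D=D'\times D'',\qquad \pi(w)=(w_1^2,w_2,\dots,w_N),$$
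*where $D'$ is a Euclidean ball or a Lie ball, and $D''$ is a bounded symmetric domain or a point.*

The image is thus the product of $D''$ with the disc, an ellipsoid $\{|t|+\|z\|^2<1\}$, or some $\mathbb L_k$ with $k\ge2$. This is the list in [GZ].

We use the following standard facts [L, FK].

**(J1)** With any chosen point as origin, $D$ is the unit ball of a positive Hermitian Jordan triple $V$. Automorphisms fixing $0$ are linear triple automorphisms, and direct sums of triples give products of domains.

The product $\{x,y,z\}=(x\square y)z$ is symmetric and bilinear in $x,z$, and antilinear in $y$. For a suitable inner product, $(x\square y)^*=y\square x$. The Jordan identity is
$$[x\square y,\ a\square b]=\{x,y,a\}\square b-a\square\{b,x,y\}.\tag{2}$$
Positivity means that $\{x,x,x\}=cx$ with $x\ne0$ implies $c>0$.

**(J2)** If $\{e,e,e\}=e$, then $V=V_0\oplus V_1\oplus V_2$ orthogonally, where $e\square e=j/2$ on $V_j$. Moreover $V_0\square V_2=0$ and $\{V_i,V_j,V_k\}\subset V_{i-j+k}$, where $V_l=0$ for $l\notin\{0,1,2\}$.

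**(J3)** If $V_0=0$ and $V_2=\mathbb Ce$, then $V$ has rank one and $D$ is a Euclidean ball.

If $V=V_2$, then $V$ is the complexification of a formally real Jordan algebra, with unit $e$, product $x\circ y=\{x,e,y\}$ and conjugation $x^*=\{e,x,e\}$. If that algebra has a basis $e,u_2,\dots,u_k$ with $u_i\circ u_j=\delta_{ij}e$, then $D=L_k$ in the coordinates $w_1e+i\sum_{j\ge2}w_ju_j$.

*Proof of Theorem 2.* **The deck involution.** Fibres of $\pi$ have two points over regular values and one point over critical values [R, Chapter 15]. Let $\tau$ exchange the points of each fibre. It is continuous by properness and holomorphic off an analytic set, so it is an automorphism.

The Bergman metric of $D$ has unique geodesic midpoints, and $\tau$ fixes the midpoint of $w$ and $\tau w$. Take this point as origin, so that $\tau$ is a triple automorphism. Since $\pi$ is not injective near $0$, the set $\{J_\pi=0\}$ is a nonempty hypersurface. It is fixed pointwise by $\tau$. Hence $\tau$ fixes a hyperplane, and its $(-1)$-eigenspace is a line $\mathbb Ce$.

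In particular $\{e,e,e\}\in\mathbb Ce$, and we rescale $e$ so that $\{e,e,e\}=e$. As $\tau$ commutes with $e\square e$, it fixes $V_0$ and $V_1$ pointwise, and $V_2=\mathbb Ce\oplus W$ with $W$ fixed pointwise. We also have a *parity rule*: a triple product of $e$ and two fixed vectors, in any order, lies in $\mathbb Ce$.

**Splitting off $D''$.** Let $x\in V_1$, and let $y\in V_j$ be fixed by $\tau$, with $j\in\{0,2\}$. The products $\{x,y,e\}$ and $\{e,x,y\}$ lie in spaces $V_l$ with $l$ odd. By parity they also lie in $V_2$, so they vanish. Applying (2) twice,
$$0=-[x\square y,\ e\square e]=[e\square e,\ x\square y]=\tfrac{1-j}{2}\,x\square y.$$
Therefore
$$V_1\square V_0=0,\qquad V_1\square W=0.\tag{3}$$

Put $V'=V_1\oplus V_2$. By (3), (J2) and taking adjoints, every triple product with entries from both $V'$ and $V_0$ vanishes. The space $V_0$ is a subtriple by (J2). So is $V'$, because
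$$\langle\{a,b,c\},y\rangle=\langle c,\{b,a,y\}\rangle=0\qquad(a,b,c\in V',\ y\in V_0).$$
Thus $D=D'\times D''$, where $D'$ and $D''$ are the unit balls of $V'$ and $V_0$. The map $\tau$ acts only on $D'$.

**Identifying $D'$.** If $W=0$, then $D'$ is a Euclidean ball by (J3). In suitable unitary coordinates, $\tau$ changes the sign of $w_1$.

Otherwise take $0\ne y\in W$. By parity, $\{y,y,e\}=ce$. Here $c>0$, since $c\langle e,e\rangle=\langle y,\{y,e,e\}\rangle=\langle y,y\rangle$. By (2),
$$[y\square e,\ e\square y]=y\square y-c\,e\square e.$$
The operators $y\square e$ and $e\square y$ map $V_1$ into $V_1\cap\mathbb Ce=0$. The operator $y\square y$ kills $V_1$ by (3). Since $e\square e=\frac12$ on $V_1$, it follows that $V_1=0$.

Now $V'=\mathbb Ce\oplus W$. The space $W$ is invariant under $*$, because $*$ commutes with $\tau$. By parity, $x\circ y=\beta(x,y)e$ on the real part of $W$, for a real symmetric bilinear form $\beta$. Formal reality makes $\beta$ positive definite. By (J3), $D'$ is a Lie ball, and $\tau$ again changes the sign of $w_1$.

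In both cases $\pi$ is even in $w_1$, and its fibres are the $\tau$-orbits. It is therefore the map $(w_1^2,w_2,\dots,w_N)$ followed by a holomorphic bijection, which is a biholomorphism. ∎

## 4. Supplement: proper self-maps

**Theorem 3** ([GZ, Proposition 5.1]). *For $n\ge3$, every proper holomorphic map $F:\mathbb L_n\to\mathbb L_n$ is an automorphism.*

In [GZ] this is deduced from the factorization theorem of Mok, Ng and Tu [MNT]. We follow Kosiński's lifting argument for $n=3$ and finish with Liouville's theorem, in the spirit of [TK]. No new method is claimed here. Two results are cited.

* Proper holomorphic maps between bounded quasi-balanced domains in $\mathbb C^n$ with continuous Minkowski functionals extend holomorphically past the closure [Ko, Lemma 6 and Remark 7]. This applies to $\Omega$.
* For $n\ge3$, a smooth conformal diffeomorphism between domains of Minkowski space $\mathbb R^{1,n-1}$ is a composition of isometries, dilations and inversions (Liouville's theorem; see [KR]). In particular, it is birational.

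*Proof.* Put $f=F\circ\Lambda$, which is holomorphic near $\overline{L_n}$. By (A), $f_1J_f$ is nonzero at some $\zeta\in S_n$. Near $\zeta$, the map $\varphi=(\sqrt{f_1},f_2,\dots,f_n)$ is biholomorphic and satisfies $\Lambda\circ\varphi=F\circ\Lambda$. By properness, it maps $\partial L_n$ into $\partial L_n$.

The birational Cayley transform [FK, Chapter X] takes $L_n$ to the tube $\mathbb R^n+i\mathcal C$ over the forward light cone. Where it is regular, it takes $S_n$ into $\mathbb R^n$. After composing it with a rotation $w\mapsto\lambda w$, we may assume it is biholomorphic near both $\zeta$ and $\varphi(\zeta)$. Then $\varphi$ becomes a biholomorphism $\psi$, defined near a real point, that maps $M=\mathbb R^n+i\partial\mathcal C$ into $M$.

Away from $\mathbb R^n$, the set $M$ is a smooth real hypersurface. Near a real point it lies in no smooth hypersurface, since the rays of $\partial\mathcal C$ span $\mathbb R^n$. So $\psi$ maps real points to real points. For real $x$ and $y\in\partial\mathcal C$,
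$$\psi'(x)y=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\operatorname{Im}\psi(x+i\varepsilon y)\in\partial\mathcal C.$$
Thus $\psi'(x)$ preserves null vectors, and $\psi|_{\mathbb R^n}$ is conformal. By Liouville's theorem, $\varphi$ is birational.

By the identity theorem, $F\circ\Lambda=\Lambda\circ\varphi$ on $L_n$ off an algebraic hypersurface. Hence the generic fibre of $F\circ\Lambda$ has at most two points. Since $\Lambda$ has multiplicity $2$, $F$ has multiplicity $1$ and is an automorphism. ∎
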